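\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{cor}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[lemma]{Definition}
\newtheorem{rem}[lemma]{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\PSL}{\operatorname{PSL}}
\newcommand{\orn}{\operatorname{or}}
\newcommand{\kgb}{\kappa_G^{\rm b}}

\begin{document}
\title{Weakly maximal representations and ideal polygons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of the theorem of Ben Simon, Burger, Hartnick, Iozzi and Wienhard that weakly maximal representations of surface groups with nonzero Toledo number are faithful and have discrete image. It rests on the fact that all triangulations of a polygon by diagonals have the same number of triangles. It needs neither measurable boundary theory, nor Zariski closures, nor the rationality of the Toledo number, and it applies to every continuous bounded class of degree two on every Lie group.
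\end{abstract}
\maketitle

\section{Introduction}

Let $\Sigma$ be a compact connected oriented surface with $\chi(\Sigma)<0$, whose boundary may be empty, and put $\Gamma=\pi_1(\Sigma)$. A recurring question about representations of $\Gamma$ into a Lie group $G$ is whether extremality of a characteristic number forces discreteness and faithfulness. Goldman \cite{Goldman} showed that it does for the Euler number and $G=\PSL(2,\RR)$. Burger, Iozzi and Wienhard \cite{BIW} extended this to maximal representations into groups of Hermitian type.

The characteristic numbers in question come from real bounded cohomology. A class $\alpha\in H^2_b(\Gamma)$ can be evaluated on the relative fundamental class of $\Sigma$, and the resulting number $T_\Sigma(\alpha)$ satisfies the Milnor--Wood inequality
\[
|T_\Sigma(\alpha)|\leq 2\,\|\alpha\|\,|\chi(\Sigma)|.
\]
If $G$ is Hermitian with bounded K\"ahler class $\kgb\in H^2_{cb}(G)$, then $T_\Sigma(\rho^*\kgb)$ is the \emph{Toledo number} of $\rho:\Gamma\to G$. The case of equality was singled out in \cite{Wienhard,Announcement,BBHIW}:

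\begin{defi}
Let $\kappa\in H^2_{cb}(G)$. A representation $\rho:\Gamma\to G$ is \emph{$\kappa$-weakly maximal} if
\[
T_\Sigma(\rho^*\kappa)=2\,\|\rho^*\kappa\|\,|\chi(\Sigma)|.
\]
It is \emph{weakly maximal} if this holds for $G$ Hermitian and $\kappa=\kgb$.
\end{defi}

We normalize the norm as in \cite{BBHIW}; in \cite{Announcement} the factor $2$ is suppressed. Our aim is to prove:

\begin{thm}\label{thm:main}
Let $G$ be a Lie group and $\kappa\in H^2_{cb}(G)$. If $\rho:\Gamma\to G$ is $\kappa$-weakly maximal and $T_\Sigma(\rho^*\kappa)\neq0$, then $\rho$ is faithful and has discrete image.
\end{thm}

For $\kappa=\kgb$ this is the main theorem of Ben Simon, Burger, Hartnick, Iozzi and Wienhard, announced as \cite[Theorem~2.2]{Announcement} and proved in \cite{BBHIW}. Their proof has three stages. First, $\rho^*\kgb$ is a multiple $\lambda$ of the bounded fundamental class of $\Sigma$. This was established in \cite{Wienhard,BIW} by means of $L^\infty$-cocycles on the circle and a transfer formula, and by Calegari \cite{Calegari} by means of Bavard duality and Scott's theorem on subgroup separability. Second, an analysis of the Zariski closure of $\rho(\Gamma)$ shows that $\lambda$ is rational. Third, a continuous quasimorphism on a central extension of $G$ takes values in $\frac1n\ZZ+\lambda\ZZ$ on a suitable subgroup, and this set is discrete because $\lambda$ is rational.

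Here the first stage becomes a count of triangles, and the second disappears. In place of the quasimorphism we use its coboundary, which lives on $G$ itself and takes values in $\lambda\ZZ$ on the image of $\rho$, whether or not $\lambda$ is rational. The next three sections contain
\begin{itemize}
\item two standard ways of representing a bounded class, with proofs;
\item the determination of the classes for which the Milnor--Wood inequality is an equality;
\item the deduction of Theorem~\ref{thm:main}.
\end{itemize}

Several ideas are borrowed. Playing continuity against a discrete set of values is taken from \cite{Calegari,BBHIW}. Testing positivity on a single ideal triangulation is familiar from Fock and Goncharov \cite{FG}, and Alessandrini, Guichard, Rogozinnikov and Wienhard \cite{AGRW} detect maximality of framed symplectic representations by summing Maslov indices over such a triangulation. We apply that idea to a cocycle of least norm, so that no framing is required.

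\section{Representatives of bounded classes}

We first fix notation; see \cite{Frigerio} for background. For a group $H$, the space $H^2_b(H)$ consists of the bounded functions $c:H^2\to\RR$ with
\[
c(g,h)+c(gh,k)=c(h,k)+c(g,hk),
\]
modulo the coboundaries $db(g,h)=b(g)+b(h)-b(gh)$ of bounded functions $b$. The norm of a class is the infimum of $\|c\|_\infty$ over its representatives. Continuous functions give $H^2_{cb}$.

If $H$ acts on a set $Y$, a \emph{cocycle on $Y$} is a bounded, invariant, alternating function $\omega:Y^3\to\RR$ such that
\begin{equation}\label{eq:cocycle}
\omega(x,y,z)=\omega(w,x,y)+\omega(w,y,z)+\omega(w,z,x).
\end{equation}
The class $[\omega]\in H^2_b(H)$ of $\omega_y(g,h)=\omega(y,gy,ghy)$ does not depend on $y\in Y$, since $\omega_y-\omega_{y'}=db$ for $b(g)=\omega(y,gy,gy')+\omega(y,gy',y')$.

Recall that $H^2_b(\Gamma)\cong H^2_b(\Sigma)$. Given any equivariant map $\xi:\widetilde\Sigma\to Y$, the class $[\omega]$ corresponds to the singular cocycle which evaluates $\omega$ on the $\xi$-images of the vertices of a lifted simplex. A circle has no bounded cohomology in positive degree, so $H^2_b(\Sigma,C)\cong H^2_b(\Sigma)$ for every finite disjoint union $C$ of circles in $\Sigma$. Taking $C=\partial\Sigma$, one defines as in \cite{BIW}
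\[
T_\Sigma(\alpha)=\langle\alpha,[\Sigma,\partial\Sigma]\rangle .
\]

Our first representative is the homogeneous cocycle of Bouarich \cite{Bouarich}. Formula \eqref{eq:pants} is a relative of Strubel's formula for a pair of pants \cite{Strubel}.

\begin{lemma}\label{lem:beta}
Every $\alpha\in H^2_b(H)$ has a canonical representative $\beta_\alpha$, compatible with pullback by homomorphisms, such that:
\begin{enumerate}
\item $\beta_\alpha(e,h)=0$ for all $h\in H$;
\item $\beta_\alpha$ is continuous if $\alpha$ has a continuous representative;
\item if $\omega$ is a cocycle on $Y$ and $g,h,gh$ fix $x,y,z\in Y$ respectively, then
\begin{equation}\label{eq:pants}
\beta_{[\omega]}(g,h)=\omega(z,y,gy)-\omega(x,y,gy).
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
Let $c$ represent $\alpha$ and put $s_n(g)=\sum_{k=1}^{n-1}c(g^k,g)$. The cocycle identity gives $s_{m+n}(g)-s_m(g)-s_n(g)=c(g^m,g^n)$. Comparison with $s_{mn}$ then gives $|s_m/m-s_n/n|\leq(1/m+1/n)\|c\|_\infty$. So $s_n/n$ converges uniformly to a bounded function $u$, and we set $\beta_\alpha=c-du$. The function $u$ is linear in $c$ and equals $b$ when $c=db$. Hence $\beta_\alpha$ depends only on $\alpha$, and it is clearly compatible with pullback. Property (1) follows from $c(e,h)=c(e,e)=u(e)$, and (2) from uniform convergence.

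For (3) take $c=\omega_y$. By \eqref{eq:cocycle} with $w=x$,
\[
c(g^k,g)=\omega(x,y,gy)+\omega(x,y,g^ky)-\omega(x,y,g^{k+1}y),
\]
so $u(g)=\omega(x,y,gy)$. In the same way $u(gh)=\omega(z,y,gy)$ and $u(h)=0$. Finally $c(g,h)=\omega(y,gy,gy)=0$.
\end{proof}

The second representative comes from the usual averaging over amenable stabilizers \cite{Ivanov,Frigerio}.

\begin{lemma}\label{lem:average}
Let $X$ be a nonempty countable $\Gamma$-set with infinite cyclic stabilizers. Every $\alpha\in H^2_b(\Gamma)$ is the class of a cocycle $\omega$ on $X$ with $\|\omega\|_\infty\leq\|\alpha\|$.
\end{lemma}

\begin{proof}
Choose representatives $c+db_n$ of $\alpha$ whose norms tend to $\|\alpha\|$. Since $2b(g)=b(g^2)+db(g,g)$, every bounded $b$ satisfies $\|b\|_\infty\leq\|db\|_\infty$. So the $b_n$ are uniformly bounded, and a pointwise limit of a subsequence yields a representative of norm $\|\alpha\|$. Writing it in homogeneous coordinates and alternating, we get a cocycle $\omega_0$ on the $\Gamma$-set $\Gamma$ with class $\alpha$ and $\|\omega_0\|_\infty\leq\|\alpha\|$.

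Identify each orbit in $X$ with a coset space $\Gamma/\langle a\rangle$. For each point $y\in X$ fix an expression $y=g\langle a\rangle$, and let $\mu_y^n$ be the uniform probability measure on $\{g,ga,\dots,ga^{n-1}\}$. For $y\in\Gamma$ let $\mu^n_y$ be the Dirac mass at $y$. Then $\|\gamma\mu^n_y-\mu^n_{\gamma y}\|_1\to0$ for all $\gamma\in\Gamma$ and $y\in\Gamma\sqcup X$. The functions
\[
(x,y,z)\longmapsto\int\omega_0\;d(\mu^n_x\otimes\mu^n_y\otimes\mu^n_z)
\]
are alternating, satisfy \eqref{eq:cocycle}, and are bounded by $\|\alpha\|$. A pointwise limit of a subsequence is moreover invariant, so it is a cocycle on $\Gamma\sqcup X$ extending $\omega_0$. Its class is independent of the base point, so its restriction to $X$ has class $\alpha$.
\end{proof}

\section{Structure of extremal classes}

If $\partial\Sigma\neq\emptyset$, we give the interior of $\Sigma$ a complete hyperbolic metric of finite area, compatible with the orientation. Then $\Gamma<\PSL(2,\RR)$ acts on the circle at infinity $S^1$. Let $\orn$ be the orientation cocycle on $S^1$, with values $0,\pm1$. The key step is the following case of the characterization in \cite{Wienhard,BIW}.

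\begin{prop}\label{prop:polygon}
Let $\partial\Sigma\neq\emptyset$. If $\|\alpha\|\leq M$ and $T_\Sigma(\alpha)=2M|\chi(\Sigma)|$, then $\alpha=M[\orn]$.
\end{prop}

\begin{proof}
Let $X\subset S^1$ be the set of parabolic fixed points. By Lemma~\ref{lem:average}, $\alpha=[\omega]$ for a cocycle $\omega$ on $X$ with $|\omega|\leq M$. For an ideal triangle $\Delta$ with vertices $x,y,z\in X$ in positive cyclic order, write $\omega(\Delta)=\omega(x,y,z)$.

Choose an ideal triangulation of the interior of $\Sigma$. It has $2|\chi(\Sigma)|$ triangles and lifts to a tiling of the hyperbolic plane with vertex set $X$. Let the tiles $\Delta_i$ represent the $\Gamma$-orbits. We claim that
\begin{equation}\label{eq:sum}
T_\Sigma(\alpha)=\sum_{i=1}^{2|\chi(\Sigma)|}\omega(\Delta_i).
\end{equation}
Indeed, realize $\Sigma$ by cutting off the cusps along short horocycles, and choose an equivariant map $\xi:\widetilde\Sigma\to X$ that sends each boundary horocycle to its center. The associated singular cocycle vanishes on $\partial\Sigma$. Each $\Delta_i$ is truncated to a hexagon whose corners $\xi$ maps to $x,x,y,y,z,z$, where $x,y,z$ are the vertices of $\Delta_i$. After subdivision by diagonals, this hexagon contributes $\omega(\Delta_i)$ to $T_\Sigma(\alpha)$, which proves the claim. By \eqref{eq:sum} and the hypothesis, $\omega$ equals $M$ on every tile.

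Now let $\Delta$ be any ideal triangle with vertices in $X$. Pick a tile at each of its vertices and join these by finite chains of adjacent tiles. The $n$ tiles so obtained form an ideal polygon $P$ with $n+2$ vertices $v_i$, indexed cyclically. Complete $\Delta$ to a second triangulation of $P$ by diagonals; this also has $n$ triangles. By \eqref{eq:cocycle}, the sum of $\omega$ over either triangulation equals $\sum_i\omega(w,v_i,v_{i+1})$ for any fixed $w\in X$, because the interior edges cancel. Thus the $n$ terms of the second sum, each at most $M$, add up to $nM$. Hence $\omega(\Delta)=M$, and so $\omega=M\orn$ on $X^3$.
\end{proof}

We retain only two consequences, both of which also hold for closed surfaces.

\begin{prop}\label{prop:values}
Let $\Sigma$ be closed or not, and let $M>0$. If $\|\alpha\|\leq M$ and $T_\Sigma(\alpha)=2M|\chi(\Sigma)|$, then:
\begin{enumerate}
\item $\beta_\alpha$ takes values in $M\ZZ$;
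\item for every $g\in\Gamma\setminus\{e\}$ there is $h\in\Gamma$ with $\beta_\alpha(g,h)\neq0$.
\end{enumerate}
\end{prop}

\begin{proof}
Suppose first that $\partial\Sigma\neq\emptyset$, so that $\alpha=[M\orn]$. Since $\Gamma$ is discrete and torsion-free, each of its elements has a fixed point in $S^1$. So (1) follows from \eqref{eq:pants}.

For (2), choose a parabolic fixed point $y$ with $gy\neq y$. Use upper half-plane coordinates in which $y=\infty$ and $\Gamma$ contains the translations $h_n(t)=t+n$, $n\in\ZZ$. Then $g(t)=(pt+q)/(rt+s)$ with $r\neq0$, and $g$ has a real fixed point $x\neq gy$. The two fixed points of $gh_n$, counted with multiplicity, are real and have sum $(p-s)/r-n$. For a suitable $n$, one of them, say $z$, is therefore separated from $x$ by $gy$. By \eqref{eq:pants}, $\beta_\alpha(g,h_n)=\pm2M$.

Now suppose that $\Sigma$ is closed, and let $g,h\in\Gamma$. As $H_1(\Sigma;\ZZ)$ has rank at least $4$, some primitive class has intersection number zero with both $g$ and $h$. Every primitive class is represented by a nonseparating simple closed curve \cite[Proposition~6.2]{FM}; call this curve $C$. The infinite cyclic cover defined by intersection with $C$ is a chain of copies of $\Sigma$ cut along $C$. Loops representing $g$ and $h$ lift to loops at a common base point, and these lie in a union $S$ of $k$ consecutive copies, for some $k$. So $g$ and $h$ belong to the image of $\iota:\pi_1(S)\to\Gamma$.

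The projection sends $[S,\partial S]$ to $k[\Sigma]\in H_2(\Sigma,C)$, and $\alpha$ comes from $H^2_b(\Sigma,C)$. Therefore
\[
T_S(\iota^*\alpha)=k\,T_\Sigma(\alpha)=2M|\chi(S)|,\qquad\|\iota^*\alpha\|\leq M,
\]
and the first case applies to $\iota^*\alpha$. Since $\beta_{\iota^*\alpha}=\iota^*\beta_\alpha$, we obtain $\beta_\alpha(g,h)\in M\ZZ$ and, if $g\neq e$, an element $h'\in\iota(\pi_1(S))$ with $\beta_\alpha(g,h')\neq0$.
\end{proof}

\section{Discreteness and faithfulness}

The two assertions of the theorem now follow together.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Proposition~\ref{prop:values} applies to $\alpha=\rho^*\kappa$ with $M=\|\alpha\|$, which is positive because $T_\Sigma(\alpha)\neq0$. Let $L$ be the closure of $\rho(\Gamma)$ in $G$. It is a Lie group, so its identity component $L^\circ$ is open in $L$.

Fix $h\in\Gamma$. By Lemma~\ref{lem:beta}, the function $\ell\mapsto\beta_\kappa(\ell,\rho(h))$ is continuous, vanishes at $e$, and equals $\beta_\alpha(g,h)$ at $\ell=\rho(g)$. By Proposition~\ref{prop:values}(1) it takes values in $M\ZZ$ on $\rho(\Gamma)$, hence on $L$. It therefore vanishes on $L^\circ$.

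Thus $\rho(g)\in L^\circ$ implies $\beta_\alpha(g,h)=0$ for all $h\in\Gamma$, and then $g=e$ by Proposition~\ref{prop:values}(2). So $\rho$ is injective, and $e$ is isolated in $\rho(\Gamma)$.
\end{proof}

\section{Comparison to other structure theorems}

The rationality theorem and the tube type property of \cite[Theorems~2.1 and~2.3(1)]{Announcement} were not used above, and we do not reprove them. On the other hand, our argument also gives \cite[Theorem~2.3(2)]{Announcement}. That statement is the case of the next corollary in which $L$ is the Zariski closure of $\rho(\Gamma)$ and $R$ is its K\"ahler radical.

\begin{cor}
In the setting of Theorem~\ref{thm:main}, let $L<G$ be a closed subgroup containing $\rho(\Gamma)$, and let $R$ be a closed normal subgroup of $L$ with $\kappa|_R=0$. Then $\Gamma\to L/R$ is faithful and has discrete image.
\end{cor}

\begin{proof}
We claim that $\beta_\kappa(gr,h)=\beta_\kappa(g,h)$ for $g,h\in L$ and $r\in R$. The pullback of $\beta_\kappa$ to the free group on the letters $g,h,r$ has the form $df$. It vanishes on cyclic subgroups, since $H^2_b(\ZZ)=0$, and on the normal closure of $r$, since $\kappa|_R=0$. So $f$ is a homogeneous quasimorphism, hence conjugation invariant, and it is additive on that normal closure. For any word $w$, the element $w^{-n}(wr)^n$ is a product of $n$ conjugates of $r$. Hence $n(f(wr)-f(w)-f(r))$ is bounded in $n$, which forces $f(wr)=f(w)+f(r)$. Taking $w=g$ and $w=hg$ proves the claim.

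Let $L_1$ be the closure of $\rho(\Gamma)R$. By the claim, each function $\beta_\kappa(\,\cdot\,,\rho(h))$ takes values in $M\ZZ$ on $L_1$ and vanishes on the open subgroup $L_1^\circ R$ of $L_1$. As before, $\rho^{-1}(L_1^\circ R)=\{e\}$, and the corollary follows.
\end{proof}

\end{document}
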